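# Quantum triatomic chain: a stable supersolid in a three-component Bose mixture with contact interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The possibility of a stable supersolid with only contact interactions is studied analytically for Bose mixtures at T = 0. A self-bound "diatomic" chain of quantum droplets was recently proposed, on numerical grounds, as such a state. I prove that this chain is a saddle point of the energy, with at least two growing Bogoliubov modes at every nonzero quasimomentum. More generally, no nodeless chain is stable if it is self-bound, has a mirror plane, or is a mean-field state of fewer than three species. I then construct a stable one. Three species with repulsive two-body contact interactions, held in three parallel harmonic waveguides, form a chiral sequence …(1,2)-(2,3)-(3,1)…. This "triatomic" chain solves the three-dimensional Gross-Pitaevskii equations exactly and is a local energy minimum on rings of any number of cells. It has a positive superfluid fraction and four linear Goldstone branches. Three is therefore the smallest number of species for which such a mean-field supersolid exists.

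## I. Introduction

A supersolid breaks translation symmetry spontaneously while carrying a superflow [1]. In cold atoms this state has been reached with dipolar forces [2], spin-orbit coupling [3] and optical cavities [4]. Each of these provides a wavelength at which a density modulation is favored.

Contact interactions provide no such wavelength. Modulated solutions of the Gross-Pitaevskii (GP) equation do exist, and cnoidal waves have been discussed as supersolids [5], but they are excited states that decay in the presence of dissipation [6].

Mixtures offer more freedom. Quantum fluctuations bind two species into liquid droplets [7], and three species allow composite droplets [8,9]. Ancilotto [10] found numerically a periodic chain of alternating (1,2) and (2,3) droplets in a ²³Na-³⁹K-⁴¹K mixture, held together by species 2. He described it as a supersolid that is stable in vacuum. The evidence consists of imaginary-time relaxation and real-time runs in boxes of a few cells. To my knowledge, stability against all perturbations has not been established for this or any other nodeless, current-free chain with only contact interactions.

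Here I settle the question in both directions. Theorem 1 shows that the diatomic chain is unstable for all values of its parameters, and identifies features that any stable chain must avoid. Theorem 2, the main result, proves that a stable chain exists with three species. Its stabilizing ingredient is a repulsive three-body energy, generated by virtual transverse excitations when the species sit in mutually displaced guides.

Several of the tools have earlier sources. Theorem 1 adapts Derrick's scaling argument [11] and classical results on the absence of stable patterns in gradient and cooperative systems [12,13]. The role of the unconstrained Hessian in the stability of periodic patterns was emphasized in Ref. [14]. Confinement-induced three-body terms are known for a single species, where they are attractive [15]. Periodic orbits that visit several phases in turn have been studied for the vector Allen-Cahn equation [16].

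Section II gives the model and the stability criterion. Section III treats the diatomic chain. Section IV constructs the unit cell of the new chain, and Section V proves its existence, stability and supersolid properties. Section VI contains the conclusions.

## II. Method

I set ħ = 1 and denote by $x$ the axial coordinate and by $\mathbf r\in\mathbb R^2$ the transverse ones. The grand potential is

$$
\Omega=\int dx\,d^2r\Big[\sum_i\Big(\frac{|\nabla\psi_i|^2}{2m_i}+(U_i(\mathbf r)-\mu_i)\rho_i\Big)+\mathcal E(\rho)\Big],\qquad 
\mathcal E=\tfrac12\sum_{ij}g_{ij}\rho_i\rho_j+\mathcal E_{\rm LHY},\tag{1}
$$

with $\rho_i=|\psi_i|^2$. All results refer to this functional and its time-dependent GP equations. The form of the Lee-Huang-Yang term is immaterial. I assume only that $\mathcal E(u_1^2,u_2^2,\dots)$ is a real $C^2$ function of $u$ whose Hessian vanishes at $u=0$.

A *chain* is a bounded stationary solution with all $u_i>0$, of period $a$ in $x$, and with $\partial_xu\not\equiv0$. Two transverse settings are allowed:

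- The chain is *confined*, by harmonic potentials $U_i$ or by a periodic transverse box.
- The chain is *self-bound*: $U_i=0$, $\mu_i<0$ and $u\to0$ as $|\mathbf r|\to\infty$. Then $u$ and its derivatives decay exponentially.

Writing $\psi_i=e^{-i\mu_it}(u_i+\varphi_i+i\chi_i)$ gives the Bogoliubov equations $\dot\varphi=L_-\chi$, $\dot\chi=-L_+\varphi$, where

$$
L_-={\rm diag}\Big(-\frac{\nabla^2}{2m_i}+U_i-\mu_i+\partial_i\mathcal E\Big),\qquad 
L_+=L_-+\mathcal M,\qquad \mathcal M_{ij}=2u_iu_j\,\partial_i\partial_j\mathcal E .
$$

The Hessian of $\Omega$ is proportional to $L_+\oplus L_-$. The symmetries give $L_-u=0$ and $L_+\partial_xu=0$. Let $L_\pm(k)$ be the operators on Bloch fields of quasimomentum $|k|\le\pi/a$, and let $Q_\pm$ be their quadratic forms on one cell.

**Lemma 1.** *One has $L_-(0)\ge0$, and $L_-(k)$ is strictly positive for $k\ne0$. For $k\neq0$, the number of exponentially growing modes equals the number of negative eigenvalues of $L_+(k)$. If $L_+(k)\geq 0$, all frequencies are real.*

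*Proof.* Since $u_i>0$,

$$
Q_-(\chi)=\sum_i\frac1{2m_i}\int u_i^2\,|\nabla(\chi_i/u_i)|^2 .
$$

This vanishes only if $\chi_i\propto u_i$, which is impossible for $k\ne0$. The essential spectrum of $L_\pm(k)$ is empty or lies above $\min_i|\mu_i|$, so $L_-(k)$ has a gap. The squared frequencies form the spectrum of $L_-^{1/2}L_+L_-^{1/2}$. Below its essential spectrum, which is positive or empty, they are the min-max values of

$$
\omega^2[\varphi]=\frac{Q_+(\varphi)}{(\varphi,L_-(k)^{-1}\varphi)} .\tag{2}
$$

The denominator is positive, and the claims follow. ∎

Perturbations with $k\neq0$ conserve all atom numbers to first order. Fixing these numbers therefore cannot remove such an instability.

## III. The "diatomic" chain revisited

**Theorem 1.**

*(a) A chain that is even under a reflection of $x$ has at least two growing modes at every $k\neq0$.*

*(b) A self-bound chain, whatever its symmetry and number of species, has a growing mode at every small $k\neq0$.*

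*(c) The conclusion of (b) also holds if $\mathcal E_{\rm LHY}=0$ and there are at most two species, or three species with $g_{12}g_{23}g_{31}\le0$.*

*Proof.* Let $v=\partial_xu$.

(a) Place the mirror plane at $x=0$. Then $v$ vanishes at $x=0$ and $x=\pm a/2$. Let $v_1$ and $v_2$ be equal to $v$ on $(0,a/2)$ and on $(-a/2,0)$, respectively, and zero on the rest of the cell. Both are admissible for every $k$. Integration by parts shows that $Q_+$ vanishes on their two-dimensional span.

Suppose that $L_+(k)$ has at most one negative eigenvalue. Then some $\varphi=c_1v_1+c_2v_2\neq0$ is orthogonal to the negative eigenspace, and $Q_+(\varphi)=0$ forces $L_+(k)\varphi=0$. The Bloch extension of $\varphi$ coincides with $c_1v$ on a slab. A vector field satisfying $|\nabla^2f|\le C|f|$ locally and vanishing on an open set vanishes identically [17]. Hence $\varphi=c_1v$ everywhere. Since $v$ is periodic and $k\ne0$, this gives $\varphi=0$, a contradiction.

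(b) Let $f=\mathbf r\cdot\nabla_{\mathbf r}u$. Applying $\mathbf r\cdot\nabla_{\mathbf r}$ to the stationary equation gives $(L_+f)_i=-\nabla^2_{\mathbf r}u_i/m_i$. In two dimensions $\int(\mathbf r\cdot\nabla_{\mathbf r}u_i)\nabla_{\mathbf r}^2u_i\,d^2r=0$, so $Q_+(f)=0$. Therefore

$$
Q_+(f-tu)=-2t\sum_i\frac1{m_i}\int|\nabla_{\mathbf r}u_i|^2+t^2Q_+(u)<0
$$

for small $t>0$. Multiplying a real periodic field by $e^{ikx}$ raises $Q_+$ by $O(k^2)$, so Lemma 1 applies at small $k$.

(c) Under the stated conditions there are signs $s_i$ with $s_is_jg_{ij}\le0$ for all $i\ne j$. The field $\varphi_i=s_i|v_i|$ then has $Q_+(\varphi)\le Q_+(v)=0$. If $L_+(0)\ge0$, it is a zero mode, so

$$
\big[(L_-)_{ii}+\mathcal M_{ii}\big]|v_i|=\sum_{j\ne i}|\mathcal M_{ij}||v_j|\ge0 .
$$

Each $v_i$ has zero mean along $x$ and so vanishes somewhere. The strong maximum principle gives $v\equiv0$, a contradiction. Thus $L_+(0)$ has a negative direction, and one concludes as in (b). ∎

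The preparation in Ref. [10] starts from a uniform mixture in an even periodic potential. Imaginary-time evolution preserves both the reflection and the period, so part (a) applies, also when excess atoms form a background in the box. The four-cell chain of that work has at least six growing modes, and its two-cell version has at least two. These modes break the period and are invisible to a relaxation that preserves it. Part (b) shows that no rearrangement of the droplets can give a stable periodic chain in vacuum.

The theorem does not give the growth rates. If growth requires tunneling of species 1 or 3 between droplets, it may be slow, which would be compatible with the vibrational spectra of Ref. [10].

No chain can be the ground state of a long guide either. On a ring of $M>1$ cells, the field $u(x/M,\mathbf r)$ has the same atom numbers and lower energy. A local minimum is thus the strongest form of stability available.

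## IV. The "triatomic" unit cell

### A. Three displaced waveguides

Consider three species of equal mass in parallel harmonic guides of equal frequency. The axes pass through the vertices $\mathbf d_i$ of an equilateral triangle of side $d>0$. In oscillator units, take $\mathcal E_{\rm LHY}=0$ and

$$
U_i=\tfrac12|\mathbf r-\mathbf d_i|^2-1,\qquad \mu_i=\varepsilon,\qquad g_{ii}=2\pi g,\qquad g_{ij}=2\pi g\,e^{d^2/2}(1+\varepsilon\gamma)\quad(i\ne j).\tag{3}
$$

Here $\varepsilon>0$ is small and $g>0$ only sets the density scale. The constant $\gamma$, and a second constant $\kappa$, are

$$
\gamma=\int_0^1\frac{4(2\alpha+\beta^2-3)}{\tau(4-\tau^2)}d\tau,\qquad 
\kappa=\int_0^1\frac{12(\beta-1)(\beta+1-2\alpha)}{\tau(4-\tau^2)}d\tau,\tag{4}
$$

$$
\alpha=\exp\Big[-\frac{\tau^2d^2}{2(4-\tau^2)}\Big],\qquad \beta=\exp\Big[\frac{\tau d^2}{2(2+\tau)}\Big].
$$

Since $\beta>1>\alpha$, **$\kappa$ is positive for every $d>0$**.

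I measure the fields in units of $\sqrt{\varepsilon/g}$ and set $s=\sqrt{2\kappa}\,\varepsilon x$, with a prime for $\partial_s$. The stationary equation becomes

$$
\mathcal F(u)\equiv-\kappa\varepsilon^2u''+hu+\varepsilon\,[\mathcal N(u)-u]=0,\qquad \mathcal N(u)_i=\sum_j\frac{g_{ij}}g\,u_j^2u_i .\tag{5}
$$

The operator $h={\rm diag}(-\frac12\nabla_{\mathbf r}^2+U_i)$ has zero modes $e_i=\pi^{-1/2}e^{-|\mathbf r-\mathbf d_i|^2/2}$ and gap 1. For $A\in\mathbb R^3$, let $Ae$ be the field with components $A_ie_i$, and let $\Pi$ project onto the complement of these fields. For fields, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ denote the $L^2$ product and norm on a cross section.

Write $u=Ae+\varepsilon w$ with $w=\Pi w$. Using $\int e_i^2e_j^2=e^{-|\mathbf d_i-\mathbf d_j|^2/2}/2\pi$, the grand potential of a cross section is

$$
\frac\varepsilon2\big[(|A|^2-1)^2-1\big]+\varepsilon^2\Phi(A,w)+O(\varepsilon^3),\qquad 
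\Phi=\gamma\sigma+\langle w,hw\rangle+2\langle w,\mathcal N_0(Ae)\rangle .
$$

Here $\mathcal N_0$ is $\mathcal N$ at $\varepsilon=0$, and

$$
\sigma=\sum_{i<j}A_i^2A_j^2,\qquad P=A_1^2A_2^2A_3^2 .
$$

The minimum of $\Phi$ over $w$ is attained at $W(A)=-h^{-1}\Pi\mathcal N_0(Ae)$ and equals

$$
F(A)=\gamma\sigma-\sum_{ijl}K(\mathbf d_j-\mathbf d_i,\mathbf d_l-\mathbf d_i)\,A_i^2A_j^2A_l^2 .
$$

To compute $K$, write $h^{-1}\Pi=\int_0^\infty e^{-th}\Pi\,dt$. By Mehler's formula, $e_i(\mathbf r_1)e^{-th}(\mathbf r_1,\mathbf r_2)e_i(\mathbf r_2)$ is the Gaussian density centered at $\mathbf d_i$, with variance $1/2$ per coordinate and correlation $\tau=e^{-t}$. Averaging $e_j^2(\mathbf r_1)e_l^2(\mathbf r_2)$ against it gives

$$
K(\mathbf p,\mathbf q)=\int_0^1\frac{d\tau}\tau\Big\{\frac4{4-\tau^2}\exp\Big[\frac{2\tau\,\mathbf p\cdot\mathbf q-\tau^2(p^2+q^2)/2}{4-\tau^2}\Big]-1\Big\}.
$$

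Four values $K_0,\dots,K_3$ occur. They correspond to $j=l=i$, to exactly one of $j,l$ equal to $i$, to $j=l\ne i$, and to three distinct indices. The exponential equals $1$, $\alpha$, $\beta^2$ and $\alpha\beta$, respectively.

On the unit sphere, $\sum_i A_i^6=1-3\sigma+3P$ and $\sum_{i\ne j}A_i^4A_j^2=\sigma-3P$. Hence

$$
F=-K_0+(\gamma+3K_0-2K_1-K_2)\,\sigma+3(2K_1+K_2-K_0-2K_3)\,P=-K_0+\kappa P .\tag{6}
$$

The last step uses Eq. (4) and $2\alpha+\beta^2-1-2\alpha\beta=(\beta-1)(\beta+1-2\alpha)$. Thus any two species mix freely at this order, while the simultaneous presence of all three costs energy.

### B. A closed cycle of compositions

For $A=n(s)$ on the unit sphere, the leading energy is $\kappa\varepsilon^2\int(|n'|^2+P)\,ds$. Its critical points satisfy

$$
n_i''=(n_j^2n_l^2-\lambda)\,n_i,\qquad \varrho^2\equiv|n'|^2=\delta+P,\qquad \lambda=\delta+4P,\tag{7}
$$

where $\{i,j,l\}=\{1,2,3\}$ and $\delta$ is a constant of integration.

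**Lemma 2.** *For every sufficiently small $\delta>0$, Eq. (7) has a periodic solution with all $n_i>0$ that winds once around the center of the positive octant. Along it, $P<\delta$ and*

$$
q\equiv\frac{\sigma(\delta-P)-\delta^2-23\,\delta P-4P^2}{\delta+P}>0 .\tag{8}
$$

*Proof.*

*Existence.* Remove a small fixed open cap around the center of the closed octant. Consider closed curves on the sphere whose componentwise modulus avoids the cap and winds once around it. Minimize the length $\oint\sqrt{\delta+P}\,|dn|$ among them. A minimizer exists by the Arzelà-Ascoli theorem, and its modulus is again a minimizer, so take $n_i\ge0$.

The boundary of the octant has length $\frac{3\pi}2\sqrt\delta$. Every admissible curve has spherical length at least some $\ell_0>0$, and $|\nabla P|\le1$. A curve on which $\max P=p$ therefore has length at least $\sqrt{p/2}\,\min(\ell_0,p/2)$. It follows that $p\to0$ for the minimizer as $\delta\to0$.

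The minimizer thus stays away from the cap and is a smooth geodesic. By Maupertuis' principle it solves Eq. (7). If some $n_i\geq0$ touched zero, its linear equation would give $n_i\equiv0$, which is incompatible with the winding.

*Upper bound on $P$.* I claim that $p\le\theta\delta$ for some fixed $\theta<1$ and all small $\delta$. Otherwise $\delta/p\to\delta_*\in[0,1]$ along a sequence $\delta\to0$.

Work at the maximum of $P$, say $s=0$, and label the species so that $n_1\le n_2\le n_3$ there. Put $z_i=n_i'/n_i$. Then $\sum z_i=0$ and $0\ge\sum z_i'=\sigma-3\lambda-\sum z_i^2$. Since $\sigma\le2n_2^2$,

$$
\sigma-3\lambda\le3(z_2^2+z_3^2)\le 6(\delta+p)/\sigma .
$$

Hence $\sigma=O(\sqrt p)$ and $n_1,n_2=O(p^{1/4})$.

Rescale $(n_1,n_2)=p^{1/4}(X,Y)$ and $s=p^{-1/4}t$. A subsequence converges near $t=0$ to a solution of

$$
\ddot X=Y^2X,\qquad \ddot Y=X^2Y,\qquad \dot X^2+\dot Y^2=\delta_*+X^2Y^2,
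$$

with $XY\le1$ and equality at $t=0$. (This system also describes the interface between strongly segregated condensates [18].)

At $t=0$ write $\dot Y/Y=-\dot X/X=z$. Then $z^2(X^2+Y^2)=\delta_*+1$, while the second-derivative test gives $X^2+Y^2\le2z^2$. Therefore $(X^2+Y^2)^2\le2(\delta_*+1)\le4$. Because $XY=1$, this forces $X=Y=1$ and $z=\pm1$. For $z=1$ the equations give

$$
X(t)=Y(-t)=1-t+\tfrac12t^2+\tfrac16t^3+\tfrac1{24}t^4+O(t^5),\qquad XY=1+\tfrac23t^4+O(t^5).
$$

This contradicts $XY\le1$. The case $z=-1$ follows by reversing $t$.

*Lower bound on $\sigma$.* I claim that $\min\sigma/\delta\to\infty$. Otherwise, along a sequence, two components, say $n_1$ and $n_2$, are $O(\sqrt\delta)$ at some point. Since $|n'|\le\sqrt{2\delta}$, they remain so on bounded intervals of $s$ around it. There $(X,Y)=(n_1,n_2)/\sqrt\delta$ has acceleration $O(\delta)$ and speed tending to 1. The limit is a complete straight line contained in the quadrant $X,Y\ge0$, which is impossible.

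The numerator in Eq. (8) is therefore at least $\delta^2[(1-\theta)\sigma/\delta-28]>0$. ∎

Fix such an orbit, of period $T$. Let $\|\cdot\|$ be the $L^2$ norm over a period and $\|f\|_1^2=\|f\|^2+\|f'\|^2$. Quadratic forms are extended to complex Bloch fields in the Hermitian way. Boundary terms then cancel, and the constants below do not depend on $k$.

Let $J(\eta)$ be the second variation of $\frac12\int(|n'|^2+P)$ along a field $\eta$ tangent to the sphere. Write $\eta=\xi n'+y\nu$, where $\nu$ is the unit tangent vector orthogonal to $n'$.

**Lemma 3.** *One has*

$$
J(\eta)=\int\Big(\varrho\xi'-\frac{2(n''\!\cdot\nu)\,y}\varrho\Big)^2+J_\perp(y),\qquad 
J_\perp(y)\equiv J(y\nu)-4\int\frac{(n''\!\cdot\nu)^2y^2}{\varrho^2}\ \ge\ c\|y\|_1^2,
$$

*with $c>0$. In particular, on $T$-periodic fields $J\geq0$, and its kernel is spanned by $n'$.*

*Proof.* Since $n'$ is a zero mode, $J(\xi n')=\int\varrho^2\xi'^2$, and the cross term is $-4\int\xi'(n''\cdot\nu)y$. Completing the square gives the identity.

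Put $V=P/2$, and let subscripts denote covariant derivatives on the sphere. One has $n''\cdot\nu=V_\nu$ and $|\nu'|=|V_\nu|/\varrho$, so

$$
J_\perp=\int y'^2+\big(V_{\nu\nu}-\varrho^2-3V_\nu^2/\varrho^2\big)y^2 .
$$

Let $\ell=\frac12\ln(\delta+P)$, and let $\parallel$ denote the direction of $n'$. Then

$$
\varrho^2\ell_{\nu\nu}=V_{\nu\nu}-2V_\nu^2/\varrho^2,\qquad \ell''=\varrho^2\ell_{\parallel\parallel}+\ell'^2+V_\nu^2/\varrho^2 .
$$

Substituting and integrating by parts yields

$$
J_\perp=\int(y'+\ell'y)^2+\varrho^2(\Delta\ell-1)\,y^2 ,
$$

where $\Delta$ is the spherical Laplacian. Now $\Delta P=2\sigma-42P$ and $|\nabla P|^2=4P\sigma-36P^2$. These give $\varrho^2(\Delta\ell-1)=q$, which is positive by Lemma 2. ∎

Geometrically, the orbit is a closed geodesic along which the Maupertuis metric has negative curvature.

## V. The supersolid "triatomic" linear chain

**Theorem 2.** *Fix $d>0$ and an orbit $n$ from Lemma 2. For all sufficiently small $\varepsilon>0$, the mixture (3) has a chain of period $a=T/(\sqrt{2\kappa}\,\varepsilon)$, with $u_i=n_i(s)e_i(\mathbf r)+O(\varepsilon)$ uniformly. It has the following properties.*

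*(a) All Bogoliubov frequencies are real, at every $k$.*

*(b) On a ring of any number of cells, it is a strict local minimum of $\Omega$, up to translations and the three phase rotations. It is therefore also a local minimum of the energy at fixed atom numbers, and is nonlinearly stable up to these symmetries.*

*(c) Every species has a positive superfluid fraction $f_s^{(i)}$. With a bar denoting the average over a period,*

$$
\lim_{\varepsilon\to0}f_s^{(i)}=\Big(\overline{n_i^2}\;\overline{n_i^{-2}}\Big)^{-1}>0 .
$$

*(d) As $k\to0$, exactly four branches satisfy $c|k|\le\omega\le C|k|$ with $c>0$. All the others are gapped.*

Since $P<\delta$, at most two species are appreciably present in any cross section. The winding makes the pairs follow one another as (1,2)-(2,3)-(3,1), or in the reverse order. Neighboring regions share one species, as in Ref. [10], but the sequence has a handedness.

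The proof occupies the rest of this Section.

### A. Approximate solution

Set $u=Ae+\varepsilon w$ and $|A|^2=1+\varepsilon\Lambda$. Projecting Eq. (5) gives

$$
-\kappa A''+\Lambda A+\tfrac12\partial_A\Phi=O(\varepsilon),\qquad |A|^2-1=\varepsilon\Lambda,\qquad \tfrac12\partial_w\Phi=O(\varepsilon).\tag{9}
$$

The right-hand sides are polynomials in $\varepsilon$ and in the unknowns and their $s$-derivatives. By Eq. (6), the system at $\varepsilon=0$ is solved by $A=n$, $w=W(n)$ and a multiplier $\Lambda_0(s)$. The second variation of the constrained problem is

$$
\kappa J(\eta)=\int\kappa|\eta'|^2+\Lambda_0|\eta|^2+\tfrac12F''(n)[\eta,\eta].\tag{10}
$$

Expand $A,\Lambda,w$ in powers of $\varepsilon$, and allow an extra term $\sum_{j\geq1}\varepsilon^jb_jn'$, with constant $b_j$, in the first equation. At order $j$:

1. The third equation gives $w_j=DW(n)A_j$ plus known terms.
2. The second equation fixes $n\cdot A_j$.
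3. The tangential part of the first is an inhomogeneous equation for the operator of $J$. By Lemma 3 it is solvable for a suitable $b_j$.
4. The normal part of the first gives $\Lambda_j$.

All coefficients are smooth and $T$-periodic in $s$, and rapidly decaying in $\mathbf r$. Truncating at high enough order gives a field $u_*$ such that $\mathcal F(u_*)$ equals a constant multiple of $n'e$, up to $O(\varepsilon^{12})$. The same bound holds for the $s$-derivative of the error.

### B. A lower bound on the Hessian

Let $u$ be any $T$-periodic field with $u=u_*+O(\varepsilon^3)$ uniformly, and let $Q_+$ be the form of $D\mathcal F(u)$. Decompose

$$
\varphi=(\eta+bn)e+\zeta,\qquad \eta\cdot n=0,\qquad \zeta=\Pi\varphi .
$$

I claim that

$$
Q_+(\varphi)\ge\kappa\varepsilon^2\big[J(\eta)+\|b\|_1^2+\|\zeta\|_1^2\big]+\varepsilon\|b\|^2-C\varepsilon^{5/2}\|\eta\|_1^2 .\tag{11}
$$

For $B\in\mathbb R^3$,

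$$
\langle Be,[D\mathcal N_0(Ae)-1]Be\rangle=(|A|^2-1)|B|^2+2(A\cdot B)^2 .
$$

Insert $A=n+O(\varepsilon)$, $|A|^2=1+\varepsilon\Lambda_0+O(\varepsilon^2)$ and $w=W(n)+O(\varepsilon)$. The part of the integrand of $Q_+$ without $s$-derivatives is then

$$
2\varepsilon b^2+\varepsilon^2\Lambda_0|\eta|^2+\tfrac12\Phi''[(\varepsilon\eta,\zeta),(\varepsilon\eta,\zeta)]+O(\sqrt\varepsilon)\big(|\zeta|^2+\varepsilon b^2+\varepsilon^2|\eta|^2\big).
$$

The largest terms in the remainder are of size $\varepsilon|b||\zeta|$ and $\varepsilon^2|b||\eta|$. With $\tilde\zeta=\zeta-\varepsilon DW(n)\eta$, the $\Phi''$ term equals

$$
\tfrac12\varepsilon^2F''[\eta,\eta]+\langle\tilde\zeta,h\tilde\zeta\rangle .
$$

Moreover $\langle\tilde\zeta,h\tilde\zeta\rangle\ge|\tilde\zeta|^2$ and $|\zeta|^2\le2|\tilde\zeta|^2+C\varepsilon^2|\eta|^2$.

In the kinetic term, use $n\cdot\eta'=-n'\cdot\eta$ and integrate the product with $b'$ by parts:

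$$
\|\varphi'\|^2\ge\|\eta'\|^2+\|b'\|^2+\|\zeta'\|^2-C\|b\|\,\|\eta\|_1 .
$$

Multiply by $\kappa\varepsilon^2$ and add the preceding terms. Equation (10) and Young's inequality give Eq. (11).

### C. Exact solution

Work with $T$-periodic fields orthogonal to $n'e$. On this space, Lemma 3 and Eq. (11) give $Q_+(\varphi)\ge c\varepsilon^2\|\varphi\|_1^2$ at $u=u_*$. The projected linearization thus has an inverse of norm $O(\varepsilon^{-2})$ in $L^2$.

Let $\mathcal D$ be the domain of $-\partial_s^2+h$ with its graph norm. It embeds in $H^2$, and hence in $L^\infty$. The linearization differs from $-\kappa\varepsilon^2\partial_s^2+h$ by a bounded operator, so its inverse has norm $O(\varepsilon^{-4})$ from $L^2$ to $\mathcal D$.

The nonlinear remainder is a sum of bounded quadratic and cubic maps from $\mathcal D$ to $L^2$. The contraction principle therefore gives $u=u_*+O(\varepsilon^8)$ in $\mathcal D$, with $\mathcal F(u)=b_*n'e$ for some constant $b_*$. Differentiating this equation gives $u'=u_*'+O(\varepsilon^6)$ in $\mathcal D$. In particular, uniformly in $s$,

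$$
|u'-n'e|+|u''-n''e|=O(\varepsilon).\tag{12}
$$

Translation invariance implies $\int\langle\mathcal F(u),u'\rangle ds=0$. Since $\int\langle n'e,u'\rangle ds>0$, it follows that $b_*=0$. Thus $u$ is an exact solution.

For small $\varepsilon$, $u_i>0$ wherever $|\mathbf r-\mathbf d_i|\le2$. Outside this region the total potential in the equation for $u_i$ is positive. Testing that equation with the negative part of $u_i$ shows that this part vanishes. The strong maximum principle then gives $u_i>0$ everywhere.

### D. Stability at all wavelengths

Let $v=u'$. Decompose a Bloch field as $\varphi=\xi v+\varphi_\perp$, with $\langle v,\varphi_\perp\rangle=0$ at every $s$. Since $L_+v=0$, the calculation of Lemma 3 gives the exact identity

$$
Q_+(\varphi)=\kappa\varepsilon^2\!\int\!\Big(|v|\xi'-\frac{2\langle v',\varphi_\perp\rangle}{|v|}\Big)^2+R(\varphi_\perp),\qquad 
R=Q_+(\varphi_\perp)-4\kappa\varepsilon^2\!\int\frac{\langle v',\varphi_\perp\rangle^2}{|v|^2}.
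$$

Write $\varphi_\perp=(\eta+bn)e+\zeta$ and $y=\eta\cdot\nu$. Orthogonality to $v$ gives $\eta\cdot n'=\langle n'e-v,\varphi_\perp\rangle$. By Eq. (12),

$$
\|\eta-y\nu\|_1\le C\varepsilon\|\varphi_\perp\|_1,\qquad 
\langle v',\varphi_\perp\rangle=(n''\!\cdot\nu)\,y+O(|b|+\varepsilon|\varphi_\perp|).
$$

Equation (11) now yields

$$
R\ge\kappa\varepsilon^2\big[J_\perp(y)+\|b\|_1^2+\|\zeta\|_1^2\big]+\varepsilon\|b\|^2-C\varepsilon^2\|b\|\|\varphi_\perp\|-C\varepsilon^{5/2}\|\varphi_\perp\|_1^2 .
$$

By Lemma 3 and Young's inequality, for small $\varepsilon$ and all $k$,

$$
R\ge c\,\varepsilon^2\|\varphi_\perp\|_1^2 .\tag{13}
$$

From now on $\varepsilon$ is fixed, and constants may depend on it. The identity above gives $Q_+(\varphi)\ge c(\|\xi'\|^2+\|\varphi_\perp\|^2)$. A Bloch function satisfies $\|\xi'\|\ge c|k|\|\xi\|$. Hence

$$
L_+(k)\ge ck^2,\qquad \ker L_+(0)=\operatorname{span}\{v\}.\tag{14}
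$$

Together with Lemma 1, this proves (a).

On a ring of $M$ cells, the Hessian $L_+\oplus L_-$ is nonnegative and has compact resolvent. Its kernel consists of the translation and the three phase rotations. It is therefore coercive, in the energy norm, transverse to the symmetry orbit. Since $\Omega$ is smooth in that norm and conserved by the dynamics, the standard Lyapunov argument [19] proves (b).

### E. Superfluid fraction and Goldstone modes

I use the non-classical translational inertia, as in Ref. [10]. To first order in the velocity of the frame only the phases respond, and

$$
f_s^{(i)}=\min_{\vartheta\ {\rm periodic}}\frac{\int u_i^2\,|\hat{\mathbf x}-\nabla\vartheta|^2}{\int u_i^2}.
$$

The total superfluid fraction is the mass-weighted average of these numbers. Dropping transverse gradients, or restricting $\vartheta$ to functions of $x$, gives Leggett's bounds [1,20]:

$$
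\int\frac{d^2r}{\overline{u_i^{-2}}}\ \le\ f_s^{(i)}\int\overline{u_i^2}\,d^2r\ \le\ \Big[\,\overline{\big(\textstyle\int u_i^2\,d^2r\big)^{-1}}\,\Big]^{-1}.
$$

The left side is positive because $u_i>0$. As $\varepsilon\to0$, the right side tends to $1/\overline{n_i^{-2}}$. By Fatou's lemma the lower limit of the left side is at least this value. This proves (c).

For small $k$, $L_+(k)$ has one small eigenvalue. It is of order $k^2$, by Eq. (14) and the trial field $e^{ikx}v$. By second-order perturbation theory, $L_-(k)$ has three small eigenvalues, $f_s^{(i)}k^2/2+O(k^4)$. All other eigenvalues stay away from zero.

Let $\mathsf P_\pm$ be the spectral projections for the small eigenvalues. Since $\int u_i\partial_xu_i=0$, their ranges are orthogonal at $k=0$, so $\|\mathsf P_-\mathsf P_+\|=O(k)$. Consequently

$$
Q_+(\varphi)\ge c\big(k^2\|\varphi\|^2+\|(1-\mathsf P_+)\varphi\|^2\big),
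$$

$$
(\varphi,L_-^{-1}\varphi)\le C\big(\|\varphi\|^2+k^{-2}\|(1-\mathsf P_+)\varphi\|^2\big).
$$

Equation (2) then gives $\omega^2\ge ck^2$ for every mode.

Next take $\varphi=\varphi_++\varphi_-$ in the four-dimensional sum of the two ranges. There

$$
Q_+(\varphi)\le C\big(k^2\|\varphi_+\|^2+\|\varphi_-\|^2\big),\qquad 
(\varphi,L_-^{-1}\varphi)\ge c\big(\|\varphi_+\|^2+k^{-2}\|\varphi_-\|^2\big),
$$

so $\omega^2[\varphi]\le Ck^2$. On the orthogonal complement of this space, $\omega^2[\varphi]\ge c$. The min-max principle proves (d) and completes the proof of Theorem 2. ∎

The exact values in Eq. (3) are not required. The projected linearization is invertible, and the inequality (13) is strict. At fixed $\varepsilon$, the chain and its stability therefore persist under sufficiently small changes of the couplings, the chemical potentials and the period.

## VI. Conclusions and outlook

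Contact interactions alone can sustain a stable supersolid. Three species in displaced waveguides form a chiral chain that is stable at all wavelengths. It carries a superflow in each species and has one Goldstone branch for each of its four broken continuous symmetries. Theorem 1 shows that the main features of this example are necessary among nodeless mean-field chains: three species, transverse confinement, and the absence of a mirror plane. It also shows that the diatomic chain of Ref. [10] can only be a transient structure.

The construction is asymptotic, and I have not determined how small $\delta$ and $\varepsilon$ must be. The period is long compared with the oscillator length. It is set by the length of the ring and the number of windings. I expect the superfluid fraction to be small in this regime, because each species is strongly depleted in part of the cell.

Numerical continuation in $\delta$, $\varepsilon$ and $d$ would show how large the superfluid fraction can become before stability is lost, and which atomic mixtures are suitable. Evaluating Eq. (2) on the profiles of Ref. [10] would give the lifetime of the diatomic chain. It remains open whether three species with two-body contact interactions can form a stable crystal that fills space without any guide.
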